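# Monitored non-equilibrium dynamics: a (restored) symmetry of the Keldysh generating functional

Claude

*Autonomous unpublished manuscript*

## Abstract

**A time-dependent drive breaks the equilibrium symmetry of the Keldysh generating functional. We show that the breaking term can be absorbed exactly into the output of a suitably designed continuous detector. The integrated output then equals the logarithm of the ratio between the probabilities of a record and of its time reverse. This gives a measurable entropy production that obeys the Crooks and Jarzynski relations at any driving speed and any measurement strength, without initial or final projective measurements. The unmonitored functional proposed by Aron, Biroli and Cugliandolo is a limit of this construction. We disprove its conjectured positivity and the second law deduced from it. We also prove a noise–disturbance inequality which our detector, and no other diffusive detector obeying detailed balance, saturates. For lattice systems, we give a quasi-local version valid in any dimension and at any positive temperature.**

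## 1 Introduction

### 1.1 Motivations

The entropy produced along a classical trajectory is three things at once. It is the term by which a drive breaks the equilibrium symmetry of the action. It can be accumulated in real time by watching the system. And it is the log-ratio of the probabilities of the trajectory and of its reverse.

The first description has a quantum counterpart. Sieberer *et al.* formulated equilibrium as a symmetry of the Keldysh action [1]. Aron, Biroli and Cugliandolo (ABC) extended the symmetry to finite times and derived fluctuation relations for the term $\Sigma$ that breaks it [2]. Yeo carried this over to quantum Brownian motion [3]. However, Keldysh paths have complex weights. ABC conjectured that the distribution of $\Sigma$ is nevertheless non-negative, and their second law, $\langle\Sigma\rangle\ge\beta\Delta\mathcal F$, rests on this conjecture. The related operator identities of Refs. [4,5] do not supply a continuous measurement record either.

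Approaches based on measurements have true probabilities, but other limitations. The standard fluctuation theorems [6], and their extensions to monitored systems [7–9], use projective measurements at both ends of the protocol. Monitoring the power operator instead generally violates these theorems [10]. Measuring the Heisenberg work operator gives relations with correction terms [11]. One can also *define* an arrow of time as a likelihood ratio of records [12,13], but it is then in general a complicated functional of the record.

Our aim is to recover all three descriptions for an arbitrary quantum drive. We borrow one tool from quantum Gibbs sampling: Lindblad generators with exact Kubo–Martin–Schwinger (KMS) detailed balance [14–16]. Detailed-balanced measurements were recently used to estimate equilibrium averages [17,18]. The new step is to take the symmetry-breaking term itself as the jump operator, and to homodyne it.

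### 1.2 Physical framework

We consider a system with a finite-dimensional Hilbert space, evolving for $t\in[-t_0,t_0]$ with a piecewise continuous Hamiltonian $h(t)$. We fix a continuous, piecewise $C^1$ family $\eta(t)$ of invertible density matrices, the *reference states*, and prepare the system in $\eta(-t_0)$. The main example is the *thermal case*,

$$h(t)=H(t),\qquad \eta(t)=e^{-\beta[H(t)-\mathcal F(t)]},$$

where $\mathcal F$ is the free energy. In general, $\eta$ need not commute with $h$, and neither needs to be time-reversal invariant.

We set $k_{\rm B}=\hbar=1$ and write $\mathrm{Ad}_H=[H,\cdot\,]$. The Hilbert–Schmidt product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$.

### 1.3 Main results

**Formalism.** In Sect. 2, we construct the detector, Eqs. (7) and (10). It depends only on the instantaneous protocol and its rate of change, and its noise level is arbitrary.

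**Symmetry.** In Sect. 3, we prove the symmetry (14) of the driven and monitored generating functional. It implies our central result, Eq. (19): the detector reading is the log-likelihood ratio of the entire record. To our knowledge, no continuous detector with this property was known for general non-commuting drives.

**The price of positivity.** In Sect. 4, we refute the conjecture of Ref. [2] in its own two-level model, Eq. (25). We then show that noise and back-action cannot be avoided, and that our detector is optimal, Eqs. (28) and (29).

**Many-body systems.** In Sect. 5, we construct quasi-local detectors with arbitrarily small disturbance per site, uniformly in the volume.

**Limits.** In Sect. 6, we recover the classical and the two-point-measurement theorems as special cases.

## 2 Adding a detector to the Keldysh contour

### 2.1 Recap of homodyne detection

We use the following standard facts [19]. Take jump operators $L_k(t)$ and an operator $Q(t)$ with $Q+Q^\dagger=\sum_kL_k^\dagger L_k$. The back-action of the detector is the Lindblad generator

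$$\mathcal B\rho=\sum_kL_k\rho L_k^\dagger-Q\rho-\rho Q^\dagger .\tag{1}$$

Let $Y_k$ be independent Wiener processes, with expectation $\mathbb E$. The Itô equation

$$d\varsigma=\big(-i[h,\varsigma]+\mathcal B\varsigma\big)dt+\sum_k\big(L_k\varsigma+\varsigma L_k^\dagger\big)dY_k,\qquad\varsigma(-t_0)=\eta(-t_0),\tag{2}$$

has a completely positive propagator, and $\mathrm{Tr}\,\varsigma$ is a martingale of mean one. The physical law $\mathbb P$ of the outputs $Y_k$ is the Wiener measure weighted by $\mathrm{Tr}\,\varsigma(t_0)$. We denote its averages by $\langle\cdots\rangle$. The conditional state is $\rho_{\rm c}=\varsigma/\mathrm{Tr}\,\varsigma$, and

$$dY_k=\mathrm{Tr}\big[(L_k+L_k^\dagger)\rho_{\rm c}\big]dt+dW_k,\tag{3}$$

where the $W_k$ are independent Wiener processes under $\mathbb P$.

### 2.2 Balanced operators

Let $r=\eta^{1/2}$, with eigenvalues $r_m>0$. Matrix elements always refer to an eigenbasis of $r$. We call $A$ *balanced* if $Ar$ is Hermitian, that is, if $r^{-1}Ar=A^\dagger$.

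A balanced operator satisfies $(A+A^\dagger)_{mn}=(1+r_n/r_m)A_{mn}$. Hence, for each Hermitian $O$, there is exactly one balanced $A$ with $A+A^\dagger=O$. It is $A=\Phi(O)$, where

$$\Phi(O)_{mn}=\frac{r_m}{r_m+r_n}\,O_{mn}.\tag{4}$$

The failure of $\eta$ to follow the Hamiltonian flow is described by

$$R=\dot r+i[h,r],\qquad G=-Rr^{-1},\qquad X=G+G^\dagger=-r^{-1}\big(\dot\eta+i[h,\eta]\big)r^{-1}.\tag{5}$$

Since $R$ is Hermitian, $G$ is balanced and $G=\Phi(X)$. In the thermal case, with energy levels $E_m$, one has $\dot r_{mn}=\frac{r_m-r_n}{E_m-E_n}(\dot H-\dot{\mathcal F})_{mn}$. Therefore

$$G=\frac{1-e^{-\beta\mathrm{Ad}_H/2}}{\mathrm{Ad}_H}(\dot H-\dot{\mathcal F}),\qquad X=\frac{2\sinh(\beta\mathrm{Ad}_H/2)}{\mathrm{Ad}_H}(\dot H-\dot{\mathcal F}).\tag{6}$$

Such quotients are extended by continuity to zero frequency.

### 2.3 The detector

Choose any finite decomposition $X=\sum_kX_k$ into piecewise continuous Hermitian operators. A single term is allowed. Choose also piecewise continuous noise rates $\nu_k(t)$, bounded away from zero. We set

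$$G_k=\Phi(X_k),\qquad L_k=\frac{G_k}{\sqrt{\nu_k}},\qquad Q=\Phi\Big(\sum_kL_k^\dagger L_k\Big).\tag{7}$$

Writing $Q=\frac12\sum_kL_k^\dagger L_k+iK$ shows that the detector includes a Hamiltonian $K$. For Gibbs reference states,

$$K=\frac i2\tanh(\beta\mathrm{Ad}_H/4)\sum_kL_k^\dagger L_k,\tag{8}$$

which is the coherent term of Refs. [15,16]. Since $L_k$ and $Q$ are balanced, every operator $M$ satisfies

$$r^{-1}\,\mathcal B(rMr)\,r^{-1}=\sum_kL_k^\dagger ML_k-Q^\dagger M-MQ\equiv\mathcal B^*M.\tag{9}$$

This is KMS detailed balance. In particular, $\mathcal B\eta=0$.

The *record* is the calibrated output $S=(S_k)$, with $S_k(-t_0)=0$ and

$$dS_k=\sqrt{\nu_k}\,dY_k+\tfrac12\nu_k\,dt=\big[\mathrm{Tr}(X_k\rho_{\rm c})+\tfrac12\nu_k\big]dt+\sqrt{\nu_k}\,dW_k.\tag{10}$$

The *reading* is $\mathcal S(t)=\sum_kS_k(t)$, and $\mathcal S\equiv\mathcal S(t_0)$. By the first equality in Eq. (10), it is obtained without computing $\rho_{\rm c}$.

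### 2.4 Generating functional

We introduce operator-valued sources $J^\pm(t)$ on the two Keldysh branches, and complex sources $s_k(t)$ for the record, all piecewise continuous. We define $Z[J^+,J^-,s]=\mathrm{Tr}\,\rho_s(t_0)$, where $\rho_s(-t_0)=\eta(-t_0)$ and

$$\dot\rho_s=-i[h,\rho_s]+\mathcal B\rho_s+J^+\rho_s-\rho_sJ^-+\sum_k\Big[\tfrac12\nu_ks_k(s_k-1)\rho_s-s_k\big(G_k\rho_s+\rho_sG_k^\dagger\big)\Big].\tag{11}$$

To interpret this equation, let $\mathcal E=\exp(-\sum_k\int_{-t_0}^ts_k\,dS_k)$. Itô's formula gives

$$d\mathcal E=\mathcal E\sum_k\big[\tfrac12\nu_ks_k(s_k-1)\,dt-s_k\sqrt{\nu_k}\,dY_k\big].$$

We combine this with Eq. (2) and average. The stochastic integrals have zero mean, because the equations are linear with bounded coefficients. Thus $\mathbb E[\mathcal E\varsigma]$ solves Eq. (11) with $J^\pm=0$, and in that case

$$\rho_s(t)=\Big\langle e^{-\sum_k\int_{-t_0}^ts_k\,dS_k}\,\rho_{\rm c}(t)\Big\rangle.\tag{12}$$

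## 3 The symmetry of monitored dynamics

### 3.1 Backward experiment

Let $\Theta$ be the antiunitary time reversal, with $\Theta^2=\pm1$, and let $A^T=\Theta A^\dagger\Theta^{-1}$. This operation is linear, reverses products, preserves the trace and commutes with $\dagger$. The backward experiment is the construction of Sect. 2 applied to

$$\bar h(t)=h(-t)^T,\quad\bar\eta(t)=\eta(-t)^T,\quad\bar X_k(t)=-X_k(-t)^T,\quad\bar\nu_k(t)=\nu_k(-t).\tag{13}$$

The decomposition is admissible, since Eq. (5) gives $\bar X(t)=-X(-t)^T$. In the thermal case, this is the usual reversed protocol, started in its own Gibbs state. Bars denote quantities of the backward experiment.

### 3.2 Non-equilibrium symmetry

For every choice of $h$, $\eta$, $X_k$ and $\nu_k$,

$$\boxed{Z[J^+,J^-,s]=\bar Z[\bar J^+,\bar J^-,\bar s]}\tag{14}$$

with

$$\bar J^\pm(t)=\big(r^{\mp1}J^\pm r^{\pm1}\big)^T(-t),\qquad\bar s_k(t)=1-s_k(-t).\tag{15}$$

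**Remarks.**

1. Take the thermal case with constant $H=H^T$ and $X_k=0$. Let $J^\pm=j^\pm(t)\psi$ with $\psi^T=\psi$. Then $\bar J^\pm(t)=j^\pm(-t)\,e^{\mp\beta H/2}\psi\,e^{\pm\beta H/2}$. This is the equilibrium symmetry $\psi^\pm(t)\mapsto\psi^\pm(-t\pm i\beta/2)$ of Refs. [1,2].

2. Out of equilibrium, no term is left over. The drive only shifts the source of the record.

3. The detector can be built without knowing $\mathcal F$. Adding a real scalar $\xi(t)$ to $X_k$ sends $L_k\mapsto L_k+\epsilon$ and $Q\mapsto Q+\epsilon L_k+\epsilon^2/2$, with $\epsilon=\xi/(2\sqrt{\nu_k})$. This leaves $\mathcal B$ unchanged and, by Eq. (11), translates the record by $\int\xi\,dt$. Dropping $\dot{\mathcal F}$ from Eq. (6) therefore gives the reading $\mathcal S+\beta\Delta\mathcal F$.

4. A bath with balanced jump operators $B_j$ can be included. One adds them, unobserved, to the sums in Eqs. (1) and (7), and sets $\bar B_j(t)=B_j^\dagger(-t)^T$. The proof is unchanged.

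**Proof.** We (*i*) conjugate the evolution by $r$, as in Crooks' reversal of quantum operations [20], (*ii*) transpose it, and (*iii*) match the boundary conditions.

(*i*) Write $\rho_s=rMr$, so that $M(-t_0)=\mathbb I$ and $Z=\mathrm{Tr}[\eta(t_0)M(t_0)]$. The Leibniz rule for $\partial_t+i[h,\cdot\,]$ gives

$$r^{-1}\big(\dot\rho_s+i[h,\rho_s]\big)r^{-1}=\dot M+i[h,M]-G^\dagger M-MG.$$

The last two terms are those that break the equilibrium symmetry. Since $G_k$ is balanced, the coupling to the record takes the same form:

$$r^{-1}\big(G_k\rho_s+\rho_sG_k^\dagger\big)r^{-1}=G_k^\dagger M+MG_k.$$

Using $G=\sum_kG_k$ and Eq. (9), we find

$$\begin{aligned}\dot M={}&-i[h,M]+\mathcal B^*M+r^{-1}J^+rM-MrJ^-r^{-1}\\&+\sum_k\Big[\tfrac12\nu_ks_k(s_k-1)M+(1-s_k)\big(G_k^\dagger M+MG_k\big)\Big].\end{aligned}\tag{16}$$

(*ii*) If $A$ is balanced for $r$, then $(A^\dagger)^T$ is balanced for $r^T$. The uniqueness of $\Phi$ therefore gives

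$$\bar G_k=-(G_k^\dagger)^T,\qquad\bar L_k=-(L_k^\dagger)^T,\qquad\bar Q=(Q^\dagger)^T.\tag{17}$$

Here and in the next equation, barred quantities are evaluated at $-t$. Transposing Eq. (16), we see that $N=M^T$ obeys

$$\begin{aligned}\dot N={}&i[\bar h,N]+\bar{\mathcal B}^*N+N\bar J^+-\bar J^-N\\&+\sum_k\Big[\tfrac12\bar\nu_k\bar s_k(\bar s_k-1)N-\bar s_k\big(N\bar G_k+\bar G_k^\dagger N\big)\Big].\end{aligned}\tag{18}$$

Term by term, this generator is the dual of the backward version of Eq. (11) under the pairing $\mathrm{Tr}(N\rho)$.

(*iii*) It follows that $\mathrm{Tr}[N(t)\bar\rho_{\bar s}(-t)]$ does not depend on $t$. At $t=-t_0$, it equals $\mathrm{Tr}\,\bar\rho_{\bar s}(t_0)=\bar Z$. At $t=t_0$, it equals $\mathrm{Tr}[M(t_0)^T\eta(t_0)^T]=Z$. ∎

### 3.3 Fluctuation theorems

**Single records.** Define the reversed record by $(\mathcal RS)_k(t)=S_k(-t)-S_k(t_0)$. It has the opposite increments in the opposite order, and $\mathcal R$ is an involution. Then

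$$\boxed{\frac{d\mathbb P}{d(\bar{\mathbb P}\circ\mathcal R)}[S]=e^{\mathcal S}}\tag{19}$$

To prove this, set $J^\pm=0$ and $s_k=1+iu_k$ in Eq. (14), with real step functions $u_k$. By Eq. (12),

$$\Big\langle e^{-\mathcal S}\,e^{-i\sum_k\int u_k\,dS_k}\Big\rangle_{\mathbb P}=\Big\langle e^{-i\sum_k\int u_k\,d(\mathcal RS)_k}\Big\rangle_{\bar{\mathbb P}}.$$

The measures $e^{-\mathcal S}\mathbb P$ and $\bar{\mathbb P}\circ\mathcal R$ on continuous paths thus have the same finite-dimensional characteristic functions. Hence they coincide.

The single number $\mathcal S$ therefore contains all the information that the record holds about the direction of time.

**Crooks and Jarzynski relations.** Integrating Eq. (19) over records with a given reading yields $P(\mathcal S)=e^{\mathcal S}\bar P(-\mathcal S)$, for true probability distributions. Moreover, $M=\mathbb I$ solves Eq. (16) when $s_k=1$ and $J^\pm=0$. Hence, at all times,

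$$\big\langle e^{-\mathcal S(t)}\rho_{\rm c}(t)\big\rangle=\eta(t),\qquad\big\langle e^{-\mathcal S(t)}\big\rangle=1.\tag{20}$$

This is a measurable quantum form of the Hummer–Szabo identity [21]. With Remark 3, it determines $\Delta\mathcal F$ from the record.

**Second law.** Let $\rho(t)=\langle\rho_{\rm c}(t)\rangle$ and $D(A\|B)=\mathrm{Tr}\,A(\ln A-\ln B)$. For all $t<t'$,

$$\langle\mathcal S(t')-\mathcal S(t)\rangle\ge D\big(\rho(t')\|\eta(t')\big)-D\big(\rho(t)\|\eta(t)\big).\tag{21}$$

In particular, $\langle\mathcal S(t)\rangle\ge D(\rho(t)\|\eta(t))\ge0$.

Indeed, let $\mathcal I$ be the random propagator of Eq. (2) from $t$ to $t'$, and let $\delta=\mathcal S(t')-\mathcal S(t)$. Then $\rho(t')=\mathbb E[\mathcal I\rho(t)]$ and $\eta(t')=\mathbb E[e^{-\delta}\mathcal I\eta(t)]$. The joint convexity of $D$ [22] gives

$$D\big(\rho(t')\|\eta(t')\big)\le\mathbb E\,D\big(\mathcal I\rho(t)\|e^{-\delta}\mathcal I\eta(t)\big)=\langle\delta\rangle+\mathbb E\,D\big(\mathcal I\rho(t)\|\mathcal I\eta(t)\big).$$

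The last term is the relative entropy after the channel that outputs both the record and the system. By monotonicity under channels [22], it is at most $D(\rho(t)\|\eta(t))$.

## 4 Removing the detector: the price of positivity

### 4.1 The unmonitored functional

Consider the thermal case with one channel, and constant $\nu$ and $s$. As $\nu\to\infty$, the back-action vanishes as $1/\nu$. Dividing out the Gaussian noise, we obtain

$$\chi(s)\equiv\lim_{\nu\to\infty}e^{-t_0\nu s(s-1)}Z[0,0,s]=\mathrm{Tr}\,\varrho_s(t_0),\qquad\dot\varrho_s=-i[H,\varrho_s]-s\big(G\varrho_s+\varrho_sG^\dagger\big).\tag{22}$$

Equation (14) gives $\chi(s)=\bar\chi(1-s)$, and $\chi(0)=\chi(1)=1$.

On the two branches of the ABC contour, a real-time insertion $A$ becomes $e^{\pm\beta H/4}Ae^{\mp\beta H/4}$. Up to the scalar $\beta\dot{\mathcal F}/2$, this turns $G$ on the forward branch and $G^\dagger$ on the backward branch into their rate operator,

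$$\dot\sigma^+=-e^{\beta H/4}\,\partial_t\big[e^{-\beta H/2}\big]\,e^{\beta H/4}.$$

Reading their path integral as a time-ordered operator product, $\chi$ is thus the generating function of $\mathcal S^{\rm irr}=\Sigma-\beta\Delta\mathcal F$.

Reference [2] also uses a second prescription, in which $\dot\sigma^+$ is inserted directly at real times. The two prescriptions give

$$\langle\mathcal S^{\rm irr}\rangle=\int_{-t_0}^{t_0}dt\;\mathrm{Tr}\Big[\rho(t)\,\frac{\sinh(c\beta\mathrm{Ad}_H)}{c\,\mathrm{Ad}_H}\dot H\Big]-\beta\Delta\mathcal F,\tag{23}$$

with $c=1/2$ and $c=1/4$, respectively. Here $\rho(t)$ evolves unitarily. We now show that both expressions can be negative.

**Counterexample: driven two-level system.** Take the model of Ref. [2], $H=\frac12\sigma^z+\frac12\lambda\sigma^x$. Setting $\lambda=\tan\alpha$, we have $H=\frac\varepsilon2\,\mathbf n\cdot\boldsymbol\sigma$, with $\varepsilon=\sec\alpha$ and $\mathbf n(\alpha)=(\sin\alpha,0,\cos\alpha)$.

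The operator $\mathbf n\cdot\boldsymbol\sigma$ commutes with $H$, while $\mathrm{Ad}_H^2=\varepsilon^2$ on $\dot{\mathbf n}\cdot\boldsymbol\sigma$. With $\mathbf b$ the Bloch vector and $\langle\mathcal W\rangle=\int dt\,\mathrm{Tr}(\rho\dot H)$, Eq. (23) becomes

$$\langle\mathcal S^{\rm irr}\rangle=\beta\big(\langle\mathcal W\rangle-\Delta\mathcal F\big)+\frac12\int\phi(\varepsilon)\,\mathbf b\cdot d\mathbf n,\qquad\phi(\varepsilon)=\frac{\sinh(c\beta\varepsilon)}c-\beta\varepsilon.\tag{24}$$

Start in equilibrium at $\alpha=0$, so that $\mathbf b=-b_0\mathbf n(0)$ with $b_0=\tanh(\beta/2)$. The protocol has three steps.

1. Raise $\alpha$ suddenly to $\pi/6$. Along the way, $\mathbf b\cdot d\mathbf n=b_0\sin\alpha\,d\alpha$.
2. Wait half a Larmor period. This brings $\mathbf b$ to $-b_0\mathbf n(\pi/3)$.
3. Raise $\alpha$ suddenly to $\pi/3$. Now $\mathbf b\cdot d\mathbf n=-b_0\sin(\pi/3-\alpha)\,d\alpha$.

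The final state commutes with the final Hamiltonian. Its excited population is $q_1=(1+e^\beta)^{-1}$, while the equilibrium value is $q_2=(1+e^{2\beta})^{-1}$. Hence

$$\beta\big(\langle\mathcal W\rangle-\Delta\mathcal F\big)=D\big(\rho(t_0)\|\eta(t_0)\big)\le q_1\ln(q_1/q_2)\le\beta e^{-\beta}.$$

The second term of Eq. (24) equals

$$-\frac{b_0}2\int_0^{\pi/6}\big[\phi\big(\sec(\tfrac\pi3-\alpha)\big)-\phi(\sec\alpha)\big]\sin\alpha\,d\alpha.$$

The Taylor coefficients of $\phi$ are non-negative, so $\phi(\varepsilon')-\phi(\varepsilon)\ge c^2\beta^3(\varepsilon'^3-\varepsilon^3)/6$ for $\varepsilon'\ge\varepsilon>0$. Moreover,

$$\int_0^{\pi/6}\big[\sec^3(\tfrac\pi3-\alpha)-\sec^3\alpha\big]\sin\alpha\,d\alpha=\tfrac13-\tfrac16=\tfrac16.$$

Altogether,

$$\langle\mathcal S^{\rm irr}\rangle\le\beta e^{-\beta}-\frac{c^2\beta^3}{72}\tanh\frac\beta2.\tag{25}$$

At $\beta=10$, a value used in Ref. [2], this is below $-0.86$ for both prescriptions. It tends to $-\infty$ at low temperature. Smooth monotonic ramps of short duration $\Delta t$ change Eq. (24) only by $O(\Delta t)$, so the violation also occurs for smooth protocols.

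For $c=1/2$, we have $\chi(0)=\chi(1)$ and $\chi'(0)>0$. Thus $\chi$ is not convex, and it is not the generating function of a non-negative distribution. For $c=1/4$, Jensen's inequality shows that positivity and the Jarzynski equality cannot both hold.

### 4.2 Noise–disturbance inequality

Could a different detector satisfy Eq. (20) at a lower cost? Consider a Markovian detector with finitely many channels. Some, $L_j$, are observed diffusively or not at all. Others, $C_l$, are counted, and each click adds $\Delta_l$ to the reading. Its tilted generator has the form

$$\mathcal L_s\rho=-i[h,\rho]+\mathcal B\rho-s\big(F\rho+\rho F^\dagger\big)+\big(\tfrac12\nu_0s^2-gs\big)\rho+\sum_l\big(e^{-s\Delta_l}-1\big)C_l\rho C_l^\dagger.\tag{26}$$

Here $\mathcal B$ is any Lindblad generator with jump operators $V\in\{L_j,C_l\}$, the drift $g$ is real, and $F=\sum_ju_jL_j$ with $\sum_j|u_j|^2\le\nu_0$. This covers homodyne, heterodyne and inefficient detection.

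We require two properties:

- The back-action alone does not move the reference state: $\mathcal B\eta=0$.
- Equation (20) holds at all times: $\mathcal L_1\eta=\dot\eta$.

Let $w_l=e^{-\Delta_l}-1$. We define the noise $\nu$ and the disturbance $\gamma$ by

$$\nu=\min\Big\{z:\ \nu_0\eta+\sum_lw_l^2\,C_l\eta C_l^\dagger\le z\eta\Big\},\qquad\gamma=\sum_V\Big(\mathrm{Tr}\,\eta V^\dagger V-|\mathrm{Tr}\,\eta V|^2\Big).\tag{27}$$

For a diffusive detector, $\nu=\nu_0$ is the noise rate of Sect. 2. The disturbance is the rate at which $\mathcal B$ reduces the fidelity of a purification of $\eta$.

Every such detector obeys

$$\nu\gamma\ge\tfrac12\|R\|_2^2.\tag{28}$$

If it is diffusive and obeys the detailed balance condition (9), then

$$\nu\sum_j\big|(L_j-\mathrm{Tr}\,\eta L_j)_{mn}\big|^2\ge|G_{mn}|^2\quad\text{for all }m,n,\qquad\text{and}\qquad\nu\gamma\ge\|R\|_2^2.\tag{29}$$

For $R\ne0$, the last inequality is an equality if and only if $\mathcal L_s$ is the generator of the one-channel detector of Sect. 2.3.

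**Remarks.**

1. At given noise, our detector minimizes every induced transition rate simultaneously within the class of Eq. (29). It is within a factor of two of optimal in the larger class of Eq. (28).

2. In the thermal case, Eq. (28) and the Cauchy–Schwarz inequality give $\int\nu\,dt\int\gamma\,dt\ge\frac12\big(\int\|\partial_t\sqrt\eta\|_2\,dt\big)^2$. The integral on the right is proportional to the Wigner–Yanase length of the protocol [23]. Driving slowly does not reduce it.

**Proof.** Write $\hat V=(V-\mathrm{Tr}\,\eta V)r$, so that $\gamma=\sum_V\|\hat V\|_2^2$. The two requirements give

$$rR+Rr=-F\eta-\eta F^\dagger+\sum_lw_l\,C_l\eta C_l^\dagger+(\nu_0/2-g)\,\eta.\tag{30}$$

The left-hand side equals $\dot\eta+i[h,\eta]$ and is traceless.

(*i*) *General bound.* Let $O$ be the Hermitian solution of $Or+rO=R$. Then $\mathrm{Tr}\,\eta O=\frac12\mathrm{Tr}\,rR=0$, and

$$\|R\|_2^2=\sum_{m,n}(r_m+r_n)^2|O_{mn}|^2\ge2\|Or\|_2^2.$$

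Multiplying Eq. (30) by $O$ and taking the trace gives

$$\|R\|_2^2=\mathrm{Re}\sum_V\big\langle\hat V,\,O(y_V+y_V')\big\rangle.$$

Here $y_V=y_V'=-u_j^*r$ for $V=L_j$. For $V=C_l$, we have $y_V=w_lC_lr$ and $y'_V=w_l\,\mathrm{Tr}(\eta C_l)\,r$.

By the definition of $\nu$, $\sum_Vy_Vy_V^\dagger\le\nu\eta$. Its trace, together with $|\mathrm{Tr}\,\eta C_l|^2\le\mathrm{Tr}\,C_l\eta C_l^\dagger$, also gives $\sum_Vy'_Vy_V'^\dagger\le\nu\eta$. The Cauchy–Schwarz inequality then yields

$$\|R\|_2^2\le2\sqrt{\nu\gamma}\,\|Or\|_2\le\sqrt{2\nu\gamma}\,\|R\|_2,$$

which is Eq. (28).

(*ii*) *Sharp bound.* We may assume $\mathrm{Tr}\,\eta L_j=0$, by redefining $g$ and the Hamiltonian part of $\mathcal B$. The trace of Eq. (30) then gives $g=\nu/2$.

View $r$ as a unit vector $|r\rangle$ in Hilbert–Schmidt space, on which system operators act from the left. The compression of $(\mathcal B\otimes\mathrm{id})(|r\rangle\langle r|)$ to the orthogonal complement of $r$ is

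$$\mathcal C=\sum_j|\hat L_j\rangle\langle\hat L_j|.$$

Detailed balance says that $\mathcal B$ can also be written in the form (1) with jump operators $rL_j^\dagger r^{-1}$. Hence $\mathcal C=\sum_j|\hat L_j^\dagger\rangle\langle\hat L_j^\dagger|$, so $\mathcal C$ commutes with Hermitian conjugation.

It follows that $\mathcal C=\sum_a|e_a\rangle\langle e_a|$, where the $e_a$ are nonzero, mutually orthogonal and Hermitian. The two decompositions of $\mathcal C$ are related by an isometry. Therefore $Fr=\sum_av_ae_a$ with $\sum_a|v_a|^2\le\nu$, and Eq. (30) reads

$$-R_{mn}=\sum_a\Big(\mathrm{Re}\,v_a+i\,\frac{r_n-r_m}{r_n+r_m}\,\mathrm{Im}\,v_a\Big)(e_a)_{mn}.\tag{31}$$

The fraction has modulus strictly less than one. Hence

$$r_n^2|G_{mn}|^2=|R_{mn}|^2\le\nu\sum_a|(e_a)_{mn}|^2=\nu\,r_n^2\sum_j|(L_j)_{mn}|^2.$$

This is the first part of Eq. (29). Summing over $m,n$ gives the second.

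(*iii*) *Equality.* Our detector has $\hat L=-R/\sqrt\nu$ and attains the bound. Conversely, equality at any $R_{mn}\neq0$ forces all the $v_a$ to be real. Then Eq. (31) gives $F=G$, and

$$\|R\|_2^2=\sum_av_a^2\|e_a\|_2^2\le\nu\max_a\|e_a\|_2^2.$$

This can equal $\nu\gamma=\nu\sum_a\|e_a\|_2^2$ only if there is a single vector, $e_1=\pm R/\sqrt\nu$.

Thus $\mathcal B$ differs from our generator by a term $-i[K',\cdot\,]$, which itself obeys detailed balance. Setting $M=\mathbb I$ in that condition gives $[K',\eta]=0$. The condition then reduces to $[K',M]=0$ for all $M$, so the difference vanishes. ∎

## 5 Many-body systems

The operator $G$ in Eq. (6) involves imaginary-time evolution, which need not preserve locality in a large system. We avoid this problem by allowing $h$ to differ slightly from $H$.

Let $H(t)=\sum_xH_x(t)$ be a spin Hamiltonian on a finite subset of $\mathbb Z^d$. Assume that the $H_x$ are uniformly bounded, are supported within a fixed distance of $x$, and satisfy $\|\dot H_x\|\le p$. Keep the Gibbs states of $H$ as reference states. With $f(\omega)=e^{-\omega^2/\Omega^2}$, set

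$$h=H+\sum_xA_x,\qquad A_x=-i\,\frac{1-f(\mathrm{Ad}_H)}{\mathrm{Ad}_H}\dot H_x,\qquad G_x=\frac{1-e^{-\beta\mathrm{Ad}_H/2}}{\mathrm{Ad}_H}f(\mathrm{Ad}_H)\dot H_x.\tag{32}$$

Attach to each site a detector $L_x=G_x/\sqrt\nu$, with its term $K_x$ from Eq. (8). The following statements hold.

- All results of Sect. 3 apply exactly, with $\mathcal S=\sum_xS_x(t_0)-\beta\Delta\mathcal F$.
- The operators $A_x$, $L_x$ and $K_x$ are *quasi-local*. Each lies within $Ce^{-\mu\ell}$, in norm, of an operator supported within distance $\ell$ of $x$. The constants $C,\mu>0$ do not depend on the volume.
- The norm of the term added to the generator at each site is at most

$$2\|A_x\|+2\|K_x\|+2\|L_x\|^2\le\frac{4p}{\sqrt\pi\,\Omega}+\frac{\beta^2p^2}{\nu}\,e^{\beta^2\Omega^2/8}.\tag{33}$$

**Remarks.**

1. The bound (33) is made arbitrarily small by choosing first $\Omega$ and then $\nu$ large. No spectral gap or decay of correlations is assumed.

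2. The term $A_x$ is a quasi-adiabatic generator [24]. It plays the role of the classical escorting field of Ref. [25].

3. The first statement holds for any smooth, real, even $f$ with $f(0)=1$. The choice $f=(\beta\omega/2)/\sinh(\beta\omega/2)$ gives $G_x+G_x^\dagger=\beta\dot H_x$. The monitored observable is then the power operator of Ref. [10].

**Proof.** (*i*) Let $A=\sum_xA_x$. In the energy basis,

$$R_{mn}=\dot r_{mn}-i(r_m-r_n)A_{mn}=f(E_m-E_n)\,\dot r_{mn}.$$

Hence $G=\sum_xG_x-\beta\dot{\mathcal F}/2$. Each $G_xr$ is Hermitian, because $f$ is real and even. Section 3 therefore applies, with the scalar treated as in Remark 3 of Sect. 3.2.

(*ii*) Fix $t$. Let $\tau_u=e^{iu\mathrm{Ad}_H}$ and $\varphi(u)=\frac{\Omega}{2\sqrt\pi}e^{-\Omega^2u^2/4}$, so that $e^{-y\omega}f(\omega)=\int du\,\varphi(u-iy)e^{i\omega u}$. Then

$$A_x=-\int du\,\varphi(u)\int_0^udu'\,\tau_{u'}\dot H_x,\qquad G_x=\int_0^{\beta/2}dy\int du\,\varphi(u-iy)\,\tau_u\dot H_x,$$

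$$[H,G_x]=\int du\,\big[\varphi(u)-\varphi(u-i\beta/2)\big]\tau_u\dot H_x.$$

For $0\le y\le\beta/2$, we have $|\varphi(u-iy)|\le\kappa\varphi(u)$ with $\kappa=e^{\beta^2\Omega^2/16}$. Thus

$$\|A_x\|\le\frac{2p}{\sqrt\pi\,\Omega},\qquad\|G_x\|\le\frac{\beta\kappa p}2,\qquad\|[H,G_x]\|\le2\kappa p.$$

Next, use $\tanh z/z=\sum_{n\ge0}2/[z^2+\pi^2(n+\frac12)^2]$. It shows that $\tanh(\beta\omega/4)/(\beta\omega/4)$ is the Fourier transform of a probability density $q(u)$, the kernel of quantum belief propagation [26]. This density is a mixture of two-sided exponentials with rates at least $2\pi/\beta$. Therefore

$$K_x=\frac{i\beta}{8\nu}\int du\,q(u)\,\tau_u[H,G_x^\dagger G_x].$$

Both $\|K_x\|$ and $\|L_x\|^2$ are then at most $\beta^2\kappa^2p^2/(4\nu)$, which proves Eq. (33).

(*iii*) We use the Lieb–Robinson bound [27] in the following form. If $O$ is supported within distance $\ell$ of $x$, then $\tau_uO$ lies within $C(1+\ell)^d\|O\|e^{-\mu(\ell-v|u|)}$ of an operator supported within distance $2\ell$. The constants do not depend on the volume.

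Cutting the integral at $|u|=\ell/(2v)$ shows that averaging $\tau_u$ against a kernel with exponential tails preserves quasi-locality. Products and adjoints of uniformly bounded operators also preserve it. All the operators in (*ii*) are obtained from $\dot H_x$ by finitely many such steps. ∎

## 6 Classical and two-point limits

Suppose that, during some interval, $h$ and $\eta$ are diagonal in a fixed basis. With one channel and $J^\pm=0$, the diagonal entries in Eq. (11) decouple:

$$\partial_t(\rho_s)_{nn}=\big[-sX_{nn}+\tfrac12\nu s(s-1)\big](\rho_s)_{nn},\qquad X=-\partial_t\ln\eta.$$

Level $n$ thus contributes $-\Delta\ln\eta_{nn}$ to the reading. To this is added an independent Gaussian of variance $\int\nu\,dt$ and mean $\frac12\int\nu\,dt$.

**Commuting drive.** In the thermal case with commuting Hamiltonians, the limit $\nu\to0$ gives the classical expression $\mathcal S=\beta(\mathcal W-\Delta\mathcal F)$.

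**Two-point measurements.** For an arbitrary drive, take $h=H$ and $\eta\propto e^{-\beta(t)H(t)}$. Lower $\beta(t)$ from $\beta$ to $0$ before the drive, and raise it back afterwards. During the drive, $X=0$ and the system is unobserved. The first and last stages measure the energy. Up to the Gaussian noise,

$$\mathcal S=\beta\big[E_m(t_0)-E_n(-t_0)-\Delta\mathcal F\big].$$

Equation (19) then yields the relation for Gaussian energy measurements [28] and, as $\nu\to0$, the Tasaki–Crooks theorem [6]. The two-point scheme and the ABC functional thus arise from two different reference paths between the same Gibbs states.

## 7 Conclusions

We extended the equilibrium symmetry of the Keldysh generating functional to an exact symmetry between a driven, monitored process and its reverse. The symmetry-breaking term, the integrated signal and the log-likelihood ratio then describe the same quantity, as they do classically. Without the detector, the algebraic fluctuation relation survives, but positivity and the second law fail.

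The construction has limits. The detector must be engineered from $h$ and $\eta$. Its reading includes the noise contribution $\frac12\sum_k\int\nu_k\,dt$, which dominates when the back-action is very weak. The reading is therefore not the dissipated work of the unobserved process, in agreement with the no-go theorems for quantum work [29,30]. The bounds of Sect. 4 show that, for a given reference path, this trade-off is unavoidable for the Markovian detectors considered there.

Finally, our proofs concern finite-dimensional systems, with lattice estimates that are uniform in the volume. The extension to continuum fields with unbounded operators remains open.
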